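# Decay of the Lyapunov exponents of spreading wave packets in any dimension: the effective-noise model of disordered nonlinear lattices

Claude

*Autonomous unpublished manuscript*

## Abstract

In simulations of the disordered discrete nonlinear Schrödinger (DDNLS) equation, the finite-time maximum Lyapunov exponent (ftMLE) of a spreading wave packet decays as $\Lambda\propto t^{\alpha_\Lambda}$. The values of $\alpha_\Lambda$ have so far been fitted, in one and two dimensions. We derive them in every dimension $d$ for a Hamiltonian form of the effective-noise equation on which the theory of subdiffusive spreading rests. For almost every nonlinearity strength we prove that, almost surely, $\Lambda(t)=t^{\alpha_\Lambda+o(1)}$, with $\alpha_\Lambda=-d/(1+2d)$ for weak chaos and $\alpha_\Lambda=-2d/(3+3d)$ for strong chaos. The second moment $m_2$ and the participation number $P$ satisfy the dimension-free relation $\Lambda^3P^2=m_2\,t^{-1+o(1)}$. Moreover, $P^{1+o(1)}$ Lyapunov exponents have the same order as the largest one. These theorems concern the effective equation, not the deterministic lattice.

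## 1 General introduction

### 1.1 Dynamics of disordered systems

Anderson localization stops a wave packet from spreading in a linear disordered lattice. Simulations with nonlinearity show a slow expansion $m_2\propto t^{\alpha_m}$, with $\alpha_m=1/(1+2d)$ in the weak chaos regime and $\alpha_m=1/(1+d)$ in the strong chaos regime. These values are explained by replacing the force that chaotic modes exert on their neighbors by a white noise [2, 3].

The chaos itself was measured in [4, 5] and in the thesis of Many Manda [1]. The thesis reports $\alpha_\Lambda\approx-0.25$ (weak) and $-0.30$ (strong) for $d=1$, and $-0.37$ and $-0.46$ for $d=2$. It finds no crossover to the regular law $\Lambda\propto t^{-1}$, and proposes that $\Lambda/m_2$ scales in the same way in both dimensions. Its last chapter asks for a theoretical determination of $\alpha_\Lambda$, for the three-dimensional case, and for a description of the instabilities beyond the strongest one.

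For deterministic dynamics the power laws may be long transients. De Roeck, Giacomin, Hannani and Huveneers [6] proved, for related chains, that the maximum of a packet decays more slowly than any power of $t$. We therefore study the three questions in the effective description, where the spreading laws hold asymptotically.

### 1.2 Subject of this work

Our main result, Theorem 1, determines $\alpha_\Lambda$ in that description, in all dimensions, and counts the unstable directions.

The mechanism is known. Weak noise of intensity $D$ acting on a nonlinear oscillator produces a Lyapunov exponent proportional to $D^{1/3}$. This was proved for nilpotent linear systems and for one degree of freedom in [7, 8]. Lam and Kurchan [9] proposed it as a description of weakly chaotic many-body systems, and it was applied to the Fermi–Pasta–Ulam–Tsingou chain in [10].

Those works treat a fixed number of degrees of freedom. A spreading packet has no stationary state, and its number of active modes diverges. To handle this, we treat the nonlinearity as a spectral parameter of the variational equations and count the eigenvalues of a self-adjoint operator on space-time. We then recover the growth rate as in the Thouless formula [11].

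Section 2 introduces the model, states the theorem and derives the spreading laws. Section 3 develops the spectral technique. Section 4 completes the proof and compares the result with [1], and Section 5 summarizes it.

## 2 Spreading of wave packets

### 2.1 The model and the main result

In [1, Sec. 2.5], an excited normal mode of amplitude $\phi$ drives its neighbor with a force $\beta\mathcal P|\phi|^2\phi f(t)$. Here $f$ is white noise and $|\phi|^2$ is identified with the mean density $\rho\sim1/P$. The fraction of resonant modes is $\mathcal P\approx1$ for strong chaos and $\mathcal P\propto\beta\rho$ for weak chaos.

We take this force to be Hermitian, so that it conserves the norm, and we keep the nonlinear frequency shift of each mode. Labeling the modes by $x\in\mathbb Z^d$ gives

$$
i\,\mathrm d\phi_x=(E_x+\beta|\phi_x|^2)\phi_x\,\mathrm dt+\sqrt{D(t)}\sum_{y\sim x}\phi_y\circ\mathrm dW_{xy},
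\qquad D(t)=\big(\beta\,\mathbb E[1/P(t)]\big)^{\kappa}. \tag{1}
$$

Strong chaos is $\kappa=2$ and weak chaos is $\kappa=4$. The frequencies $E_x$ form any bounded real sequence. The $W_{xy}=\overline{W_{yx}}$ are complex Brownian motions, independent on different bonds, with $\mathbb E|W_{xy}(t)|^2=t$. The symbol $\circ$ denotes the Stratonovich integral. The initial state has finite support and unit norm.

With $I_x=|\phi_x|^2$ and $\bar x=\sum xI_x$, we set $m_2=\sum|x-\bar x|^2I_x$ and $P=1/\sum I_x^2$. Nearby orbits feel the same noise, so the variational equations are

$$
i\,\mathrm dw_x=\big[(E_x+\beta I_x)w_x+2\beta\phi_x\operatorname{Re}(\bar\phi_xw_x)\big]\mathrm dt+\sqrt{D(t)}\sum_{y\sim x}w_y\circ\mathrm dW_{xy}. \tag{2}
$$

Their solution operator is symplectic, with singular values $e^{\pm r_k}$, where $r_1\ge r_2\ge\dots\ge0$. The finite-time Lyapunov exponents are $\Lambda_k=r_k/t$.

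We also use the definition of [1], namely $\Lambda(t)=t^{-1}\ln(\|w(t)\|/\|w(0)\|)$. The initial deviation vector is random: $w_x(0)$ is $(1+|x|)^{-d}$ times an independent standard complex Gaussian.

**Theorem 1.** *Let $d\ge1$ and $\kappa>1$, and put*

$$
\alpha_m=\frac{2}{2+\kappa d},\qquad \alpha_P=\frac{d}{2+\kappa d},\qquad \alpha_\Lambda=-\frac{d(\kappa+2)}{3(2+\kappa d)}.
$$

*For Lebesgue-almost every $\beta>0$, the following hold almost surely as $t\to\infty$.*

*(a) $m_2=t^{\alpha_m+o(1)}$ and $P=t^{\alpha_P+o(1)}$.*

*(b) $\Lambda=t^{\alpha_\Lambda+o(1)}$ and $\Lambda_1=t^{\alpha_\Lambda+o(1)}$.*

*(c) For every $\eta>0$, $\Lambda_k=t^{\alpha_\Lambda+o(1)}$ uniformly in $k\le P^{1-\eta}$. For $k\ge P^{1+\eta}$, eventually $\Lambda_k\le t^{\alpha_\Lambda-c}$, with $c=c(d,\kappa)>0$.*

Part (a) confirms that (1) has the spreading laws it was designed to have. Parts (b) and (c) are the new statements.

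### 2.2 Reduction of the equations

For any continuous $D$, equation (1) has locally Lipschitz coefficients on $\ell^2$ and conserves the norm, so it has a global solution. Let $\theta_x=\int_0^t(E_x+\beta I_x)$, and multiply both $\phi_x$ and $w_x$ by $e^{i\theta_x}$. By Lévy's theorem, the processes $\int e^{i(\theta_x-\theta_y)}\mathrm dW_{xy}$ are again independent complex Brownian motions.

In the time $s=\int_0^tD$, the rotated amplitudes are therefore $\varphi(s)=U(s)\phi(0)$, where in Itô form

$$
\mathrm dU_{xy}=-d\,U_{xy}\,\mathrm ds-i\sum_{u\sim x}U_{uy}\,\mathrm dW_{xu},\qquad U(0)=1. \tag{3}
$$

The operator $U(s)$ is an isometry, and $\mathbb E|U_{xy}(s)|^2=p_s(x-y)$, where $p_s$ is the kernel of $e^{s\Delta}$. Its rows have squared norm at most one, with mean one. Hence $U(s)$ is almost surely unitary for each $s$.

For $s>s'$, the operator $U(s,s')=U(s)U(s')^*$ has the law of $U(s-s')$ and is independent of the noise before $s'$. We will use the following standard bounds, valid for $q\ge2$:

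$$
\sum_x|x|^qp_h(x)\le C_q(h+h^{q/2}),\qquad \sum_{|x|_1\ge2}|x|^qp_h(x)\le C_qh^2\quad\text{if }h\le1. \tag{4}
$$

The function $\rho(s)=\mathbb E\sum_x|\varphi_x(s)|^4$ does not depend on $\beta$. The condition on $D$ reads $\mathrm ds/\mathrm dt=(\beta\rho)^\kappa$, and its unique solution is

$$
t=\beta^{-\kappa}\int_0^sb,\qquad b(s):=\rho(s)^{-\kappa}. \tag{5}
$$

Finally, write the rotated deviation vector as $U(s)v(s)$. Then (2) becomes

$$
\frac{\mathrm dv}{\mathrm ds}=-2iz\,b\sum_x\zeta_x\operatorname{Re}\langle\zeta_x,v\rangle,\qquad \zeta_x=\varphi_x\,U^*\delta_x,\qquad z=\beta^{1-\kappa}. \tag{6}
$$

Inner products are antilinear in the first argument. The nonlinearity now appears only through $z$.

Let $M(s)$ be the solution operator of (6). Since $\sum_x\|\zeta_x\|^2\le1$, the operator $M-1$ is trace class. The symplectic polar decomposition is $M=Oe^{\Gamma}$, where $O$ is unitary and $\Gamma$ is antilinear and symmetric, with eigenvalues $\pm r_k$.

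### 2.3 Characteristic measures of spreading

Fix a small $\epsilon>0$ and a large final time $S$. Set

$$
\gamma=\frac{d(\kappa-1)}3,\qquad N=S^{d/2},\qquad B=S^{3\gamma/2},\qquad \mathcal N=NS^{1+\gamma}.
$$

Let $Q$ be the cube $|x|_\infty\le S^{1/2+\epsilon}$, and let $2Q$ be the cube of twice that radius. We write $X\lesssim Y$ if $X\le C'S^{C\epsilon}Y$, where $C$ depends only on $d,\kappa$ and $C'$ does not depend on $S$. "Negligible" means $O(S^{-q})$ for every $q$. In probability bounds $O(S^{-c})$, the exponent $c>0$ does not depend on $\epsilon$.

**Lemma 2.**

*(i) $\mathbb EI_x(s)^k\le C_k(1+s)^{-kd/2}$ for every integer $k\ge1$.*

*(ii) $c(1+s)^{-d/2}\le\rho(s)\le s^{-d/2+o(1)}$, and $|\rho'|\le4d\rho$.*

*(iii) Let $\Omega$ be the event that, for all $s\le S$,*

$$
\max_xI_x(s)\le S^\epsilon(1+s)^{-d/2}\quad\text{and}\quad\sum_{x\notin Q}|x|^2I_x(s)\le S^{-1/\epsilon}.
$$

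*Then $\mathbb P(\Omega^c)$ is negligible.*

*Proof.* By (3),

$$
\mathrm dI_x=(\Delta I)_x\,\mathrm ds+2\sum_{y\sim x}\operatorname{Im}(\bar\varphi_x\varphi_y\,\mathrm dW_{xy}). \tag{7}
$$

This is the Brownian energy process, whose moments close [12]. For occupation numbers $n$ with $\sum n_x=k$, put $f(n)=\mathbb E\prod_xI_x^{n_x}/n_x!$. Itô's formula gives

$$
\frac{\mathrm df(n)}{\mathrm ds}=\sum_x\sum_{y\sim x}n_x(n_y+1)\big[f(n-\delta_x+\delta_y)-f(n)\big].
$$

The rates are symmetric, and the nonzero ones lie in $[1,k^2]$. Lifting $f$ to a symmetric function on $\mathbb Z^{kd}$ changes its norms and Dirichlet form by bounded factors. Hence the Nash inequality in dimension $kd$ holds, and it implies $\|f(s)\|_\infty\le Cs^{-kd/2}\|f(0)\|_1$ [13]. This proves (i).

The first two bounds in (ii) follow from (i), (4) and Cauchy–Schwarz. For the third, let $\Xi=\sum I_xI_y$, summed over bonds. Equation (7) gives

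$$
\mathrm d\sum_xI_x^2=\Big(8\,\Xi-4d\sum_xI_x^2\Big)\mathrm ds+\mathrm d\mu,\qquad \mathrm d\langle\mu\rangle\le C\sum_xI_x^4\,\mathrm ds, \tag{8}
$$

where $\mu$ is a martingale. Since $0\le\Xi\le d\sum I_x^2$, we obtain $|\rho'|\le4d\rho$.

Each $e^{2ds}I_x$ is a submartingale. Apply Doob's inequality on unit time intervals, to $I_x^k$ for $x\in Q$ and to $\sum_{x\notin Q}|x|^2I_x$. Taking $k$ large in (i) and $q$ large in (4), a union bound gives (iii). ∎

By Borel–Cantelli, almost surely $\max_xI_x\le s^{-d/2+o(1)}$, and the second moment outside radius $s^{1/2+o(1)}$ tends to zero. Hence $P=s^{d/2+o(1)}$ and $m_2=s^{1+o(1)}$. By (5),

$$
t=s^{1+\kappa d/2+o(1)}, \tag{9}
$$

which proves Theorem 1(a).

Put $\psi=\sqrt b\,\varphi$. For later use we record three consequences of Lemma 2:

- $b\le CNB$ on $[0,S]$;
- $b\gtrsim NB$ on $[S/2,S]$;
- on $\Omega$, $|\psi_x(s)|^2\le\bar J:=CBS^\epsilon$ for all $x$ and all $s\le S$.

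## 3 Analytical techniques

We use standard properties of Fredholm determinants and Schatten norms [14]. For $0<p\le1$ these include the inequality $\|\sum T_j\|_p^p\le\sum\|T_j\|_p^p$ [15]. For a compact self-adjoint $T$, let $n_\pm(\sigma;T)$ be the number of eigenvalues of $\pm T$ above $\sigma$.

### 3.1 A determinant for the tangent dynamics

The complex-linear part of $M(S)$ is $A(z)=O\cosh\Gamma$. Thus, for real $z$,

$$
\ln|\det A(z)|=\sum_k\ln\cosh r_k. \tag{10}
$$

Define the Hilbert–Schmidt operator $Z:L^2([0,S];\ell^2)\to\ell^2$ by $Zf=\int_0^S\sqrt b\sum_xf_x\zeta_x\,\mathrm ds$. The kernel of $Z^*Z$ is

$$
g_{xy}(s,s')=\bar\psi_x(s)\,U_{xy}(s,s')\,\psi_y(s').
$$

Let $G$ be the self-adjoint operator with kernel $-\operatorname{sgn}(s-s')\operatorname{Im}g_{xy}(s,s')$. It does not depend on $z$. Section 3.2 shows that it is almost surely trace class.

**Lemma 3.** *The function $A(z)$ extends to an entire function, with $A(z)=1-izZZ^*+O(z^2)$ and $\|A(z)^{-1}\|\le1$ for $\operatorname{Im}z\ge0$. For real $z$,*

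$$
|\det A(z)|\ge|\det(1+zG)|. \tag{11}
$$

*Proof.* Treat $\bar v$ in (6) as an independent vector $\tilde v$:

$$
v'=-izb\sum_x\zeta_xh_x,\qquad \tilde v'=izb\sum_x\bar\zeta_xh_x,\qquad h_x=\langle\zeta_x,v\rangle+\langle\bar\zeta_x,\tilde v\rangle.
$$

For initial data $(v_0,0)$ we have $v(S)=A(z)v_0$. The derivative of $\|v\|^2-\|\tilde v\|^2$ is $2b\|h\|^2\operatorname{Im}z$. Therefore $A^*A\ge1$ when $\operatorname{Im}z\ge0$.

Integrating the equations gives $(1+izV)(\sqrt b\,h)=Z^*v_0$, where $V$ is the Volterra operator with kernel $2i\,\mathbf 1_{s>s'}\operatorname{Im}g$. Hence

$$
A(z)=1-izZ(1+izV)^{-1}Z^*.
$$

Since $A-1$ is compact, the first assertions follow.

Let $R\ge0$ be the trace-class operator with kernel $\operatorname{Re}g$. Then $Z^*Z-V=R+iG$, so $V$ is trace class. It has no nonzero eigenvalue, so $\det(1+izV)=1$. Consequently

$$
\det A(z)=\det(1+zG-izR).
$$

If $1+zG$ is not invertible, (11) is trivial. Otherwise the right side equals $\det(1+zG)\det(1-izH)$, with $H=R^{1/2}(1+zG)^{-1}R^{1/2}$. As $H$ is self-adjoint, the second factor has modulus at least one. ∎

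### 3.2 Decomposition in time

For a dyadic subinterval $\mathcal I$ of $[0,S]$, let $G_{\mathcal I}$ be the part of $G$ in which $s$ and $s'$ lie in opposite halves of $\mathcal I$. Then $G=\sum_{\mathcal I}G_{\mathcal I}$.

We will twice use the following consequence of Cauchy–Schwarz. If $\sum_xe_x=0$, then for every site $u$,

$$
\sum_xe_x^2\le C\sum_{x\ne u}|x-u|^{d+1}e_x^2. \tag{12}
$$

**Lemma 4.** *For $1/3\le p\le3/4$, we have $\mathbb E\|G_{\mathcal I}\|_p^p\le CN\big(B|\mathcal I|^{3/2}\big)^p$.*

*Proof.* Let $s_1$ be the right endpoint of $\mathcal I$. For $s\in\mathcal I$ put

$$
\chi_u(x,s)=e^{-i\arg\varphi_u(s_1)}\,U_{ux}(s_1,s)\,\psi_x(s).
$$

Then $g=\sum_u\bar\chi_u\otimes\chi_u$ on $\mathcal I\times\mathcal I$. So $G_{\mathcal I}$ is a sum over $u$ of four rank-one operators, each of norm at most $X_u=\|\chi_u\|\,\|\operatorname{Im}\chi_u\|$.

By independence,

$$
\mathbb E|\chi_u(x,s)|^2=b(s)\,p_{s_1-s}(u-x)\,\mathbb EI_x(s).
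$$

Also $\sum_x\chi_u(x,s)=\sqrt{b(s)}\,|\varphi_u(s_1)|$ is real, so (12) applies to $\operatorname{Im}\chi_u$. With the weight $\omega_u=(1+|u|^2/S)^{2d}$, the bounds (4) give

$$
\sum_u\omega_u\mathbb E\|\chi_u\|^2\le CNB|\mathcal I|,\qquad \sum_u\omega_u\mathbb E\|\operatorname{Im}\chi_u\|^2\le CNB|\mathcal I|^2.
$$

The second bound uses (12) when $|\mathcal I|\le1$, and follows from the first otherwise.

Finally, $\sum_u\omega_u^{-p/(1-p)}\le CN$. Hölder's and Jensen's inequalities yield

$$
\mathbb E\sum_uX_u^p\le CN^{1-p}\Big(\sum_u\omega_u\mathbb EX_u\Big)^p\le CN^{1-p}\big(NB|\mathcal I|^{3/2}\big)^p.\qquad∎
$$

Cut $[0,S]$ into dyadic *windows* of length $\ell\asymp S^{-5\gamma/6}$, and let $G^{\rm off}=\sum_{|\mathcal I|>\ell}G_{\mathcal I}$. There are $S/|\mathcal I|$ intervals of each length. Summing the geometric series gives

$$
\mathbb E\|G\|_{p}^{p}\lesssim\mathcal N\quad\text{for }p=\tfrac23+\epsilon,\qquad\qquad \mathbb E\|G^{\rm off}\|_{1/3}^{1/3}\lesssim\mathcal NS^{-\gamma/12}. \tag{13}
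$$

### 3.3 Frozen densities

The densities hardly change within a window, so we first solve the problem with constant densities $J\in[0,\bar J]^Q$.

Let $L(s)$ be the real symmetric $Q\times Q$ matrix with zero row sums defined as follows. On each bond $\{x,y\}$ of $Q$, its entry is $\sqrt{J_xJ_y/2}$ times an independent standard Brownian motion. Its other off-diagonal entries vanish. Let $T_\tau$ be the operator on $L^2([0,\tau];\mathbb C^Q)$ with kernel $\operatorname{sgn}(s-s')\,[L(s)-L(s')]$. Put

$$
\xi(J)=\frac1{|Q|\bar J^2}\sum_{\text{bonds of }Q}J_xJ_y.
$$

**Lemma 5.** *There is a number $K(J)$ such that, for all $\tau,\sigma>0$,*

$$
\big|\mathbb E\,n_\pm(\sigma;T_\tau)-K(J)\,\tau\sigma^{-2/3}\big|\le4|Q|.
$$

*It satisfies $c\,\xi(J)^{7/3}|Q|\bar J^{2/3}\le K(J)\le C|Q|\bar J^{2/3}$.*

*Proof.* By Brownian scaling and the symmetry $L\to-L$, both expectations equal $\nu(\tau\sigma^{-2/3})$ for one nondecreasing function $\nu$. Cutting the time interval in two changes $T_\tau$ by an operator of rank at most $4|Q|$. Hence

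$$
|\nu(u+u')-\nu(u)-\nu(u')|\le4|Q|.
$$

It follows that $\lim_n2^{-n}\nu(2^nu)$ exists and lies within $4|Q|$ of $\nu(u)$. The limit is additive and monotone, so it has the form $K(J)u$.

For the upper bound on $K(J)$, use $\nu(u)\le\mathbb E\|T_u\|_2^2\le C|Q|\bar J^2u^3$ at $u=\bar J^{-2/3}$.

For the lower bound, let $e=\mathbf 1_{[0,1/2]}-\mathbf 1_{[1/2,1]}$. Compress $T_n$ to the functions $e(s-j)v$ with $0\le j<n$ and $v\in\mathbb C^Q$. Since $\int e=0$, the compression is block diagonal. Each block has the law of

$$
H=-2\int_0^1\Big(\int_0^se\Big)^2\mathrm dL(s).
$$

The min-max principle gives $\nu(n\sigma^{-2/3})\ge n\,\mathbb En_+(\sigma;H)$. Letting $n\to\infty$, we get $K(J)\ge\sigma^{2/3}\mathbb En_+(\sigma;H)$.

The matrix $H$ is Gaussian and banded, so $\mathbb E\operatorname{tr}H^2\ge c_0\xi|Q|\bar J^2$ and $\mathbb E\operatorname{tr}H^4\le C|Q|\bar J^4$. By Cauchy–Schwarz,

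$$
\mathbb E\operatorname{tr}H^2\le\sigma^2|Q|+\big(2\,\mathbb En_+(\sigma;H)\big)^{1/2}\big(\mathbb E\operatorname{tr}H^4\big)^{1/2}.
$$

The choice $\sigma^2=c_0\xi\bar J^2/2$ gives $\mathbb En_+(\sigma;H)\ge c\,\xi^2|Q|$, and the lower bound follows. ∎

### 3.4 Counting the eigenvalues

For the window starting at $s_0$, let $J_x(s_0)=\min(|\psi_x(s_0)|^2,\bar J)$. Define

$$
K_S=\ell\sum_{s_0}K(J(s_0)),\qquad \vartheta_\pm(r)=n_\pm(1/r;G)-K_Sr^{2/3},\qquad \mathcal E=\sum_\pm\int_0^\infty\frac{|\vartheta_\pm(r)|}{r(1+r)}\,\mathrm dr.
$$

Lemma 5 gives $K_S\lesssim\mathcal N$. Put $\delta=\gamma/36$.

**Proposition 6.** *We have $\mathbb E[\mathbf 1_\Omega\mathcal E]\lesssim\mathcal NS^{-\delta/3}$. Moreover, $K_S\gtrsim\mathcal N$ with probability $1-O(S^{-c})$.*

*Proof.* **Step 1: freezing.** In each window, realize the matrix of Section 3.3 on the bonds of $Q$ as

$$
L_{xy}(s)=\sqrt{J_xJ_y}\,\operatorname{Re}\Big[e^{i(\arg\psi_y(s_0)-\arg\psi_x(s_0))}\big(W_{xy}(s)-W_{xy}(s_0)\big)\Big].
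$$

Given the noise before $s_0$, it has the required law. Let $G^0$ be the direct sum of the resulting operators $T_\ell$, and let $G^1=G-G^{\rm off}-G^0$.

Fix $s>s'$ in one window. Let $e_{xy}$ be the kernel of $G^1$ at $(s,s')$, and put $W'=W(s)-W(s')$. The sum $\sum_yg_{xy}=\sqrt{b(s)b(s')}\,I_x(s)$ is real, so $e$ has zero row sums. By (12), it suffices to estimate the entries with $x\ne y$.

From (3) and the Itô isometry,

$$
\mathbb E\|(U(s,s')-1)\delta_y\|^2\le2d\ell,\qquad \mathbb E|U_{xy}(s,s')+iW'_{xy}|^2\le C\ell^2\quad\text{for }x\sim y.
$$

Similarly $\mathbb E\|\varphi(s)-\varphi(s_0)\|^2\le2d\ell$. Since $|b'|\le Cb$, this gives $\mathbb E\|\psi(s)-\psi(s_0)\|^2\le CNB\ell$. On $\Omega$ there are three cases.

- If $x,y$ are not neighbors, then $e_{xy}^2\le\bar J\,|U_{xy}(s,s')|^2|\psi_y(s')|^2$.
- If they are neighbors but not both in $Q$, then $e_{xy}^2\le|\psi_x(s)|^2|\psi_y(s')|^2$. The total expectation of these terms is negligible by (4).
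- If they are neighbors in $Q$, then
$$
e_{xy}^2\le2\bar J\,|U_{xy}(s,s')+iW'_{xy}|^2|\psi_y(s')|^2+4\bar J\,|W'_{xy}|^2\big(|\psi_x(s)-\psi_x(s_0)|^2+|\psi_y(s')-\psi_y(s_0)|^2\big).
$$

In the last term we may replace $|W'_{xy}|^2$ by $\ell S^\epsilon$, with a negligible error in expectation. In the terms containing $U(s,s')$ we use independence from $\psi(s')$, together with (4) and the bounds above. This gives $\mathbb E[\mathbf 1_\Omega\sum_{x,y}e_{xy}^2]\lesssim NB^2\ell^2$. Integrating over all windows,

$$
\mathbb E\big[\mathbf 1_\Omega\|G^1\|_2^2\big]\lesssim SNB^2\ell^3\asymp\mathcal NS^{-\gamma/2}. \tag{14}
$$

**Step 2: fluctuations.** The eigenvalue counts in successive windows, minus their conditional means, are martingale differences. Each count is at most $\sigma^{-2}\|T_\ell\|_2^2$, whose $L^2$ norm is at most $C\sigma^{-2}|Q|\bar J^2\ell^3$. By Lemma 5,

$$
\mathbb E\big|n_\pm(\sigma;G^0)-K_S\sigma^{-2/3}\big|\le\frac{4|Q|S}{\ell}+C\sigma^{-2}|Q|\bar J^2\ell^3\sqrt{\frac S\ell}\lesssim(1+\sigma^{-2})\,\mathcal NS^{-\gamma/12}. \tag{15}
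$$

**Step 3: comparison.** Let $\sigma=1/r\in[S^{-\delta},S^\delta]$ and $\sigma_0=S^{-2\delta}$. By Weyl's inequalities, $n_\pm(\sigma;G)$ lies between $n_\pm(\sigma+2\sigma_0;G^0)$ and $n_\pm(\sigma-2\sigma_0;G^0)$, up to an error of at most

$$
\sigma_0^{-1/3}\|G^{\rm off}\|_{1/3}^{1/3}+\sigma_0^{-2}\|G^1\|_2^2.
$$

Together with (13)–(15), this gives

$$
\mathbb E\big[\mathbf 1_\Omega|\vartheta_\pm(r)|\big]\lesssim(1+r^{2/3})\,\mathcal NS^{-\delta}.
$$

For all other $r$, use $|\vartheta_\pm(r)|\le r^p\|G\|_p^p+K_Sr^{2/3}$ with $p=\frac23+\epsilon$. Integration in $r$ proves the first assertion.

**Step 4: the size of $K_S$.** Integrate (8) over $[S/2,S]$. On $\Omega$ we have $\sum I_x^2\ge1/(2|Q|)$, so $\int\sum I_x^2\gtrsim S/N$. By Lemma 2, the boundary term and the martingale have $L^1$ norms $\lesssim S^{1/2}/N$.

Also $|\Xi(s)-\Xi(s_0)|\lesssim N^{-1}\|\varphi(s)-\varphi(s_0)\|$ on $\Omega$. Thus replacing $\int\Xi$ by $\ell\sum_{s_0}\Xi(s_0)$, restricted to the bonds of $Q$, costs $\lesssim S\sqrt\ell/N$ in $L^1(\Omega)$.

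By Markov's inequality, this sum is $\gtrsim S/N$ with probability $1-O(S^{-c})$. Since $b\gtrsim NB$, the average of $\xi(J(s_0))$ over the windows in $[S/2,S]$ is then $\gtrsim1$. Lemma 5 and Jensen's inequality give $K_S\gtrsim S|Q|\bar J^{2/3}\gtrsim\mathcal N$. ∎

### 3.5 From eigenvalues to growth

Fix a compact interval $\mathcal Z\subset(0,\infty)$. We say that a property holds *typically* if it fails only on a set of pairs ($z\in\mathcal Z$, noise) of product measure $O(S^{-c})$.

**Proposition 7.** *Typically, $\sum_k\ln\cosh r_k(S)\gtrsim\mathcal N$.*

*Proof.* Write $\det(1+zG)$ as a product over eigenvalues and integrate by parts. For almost every $z>0$,

$$
\ln|\det(1+zG)|=\int_0^\infty\frac{z\,n_+(1/r;G)}{r(z+r)}\,\mathrm dr+\mathrm{p.v.}\!\int_0^\infty\frac{z\,n_-(1/r;G)}{r(z-r)}\,\mathrm dr.
$$

The boundary terms vanish by (13). Replacing both counting functions by $K_Sr^{2/3}$ gives

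$$
K_Sz^{2/3}\Big(\frac{\pi}{\sin(2\pi/3)}+\pi\cot\frac{2\pi}3\Big)=\frac{\pi}{\sqrt3}\,K_Sz^{2/3}.
$$

The remainder is the same expression with $\vartheta_\pm$ in place of $n_\pm$. Its principal-value part over $r\le2\max\mathcal Z$ is $\pi z$ times the Hilbert transform of a function of $L^1$ norm at most $C\mathcal E$. Its other parts are bounded by $C\mathcal E$.

By Kolmogorov's weak $(1,1)$ inequality, the remainder exceeds $\lambda$ in modulus only on a subset of $\mathcal Z$ of measure at most $C\mathcal E/\lambda$. Take $\lambda=\mathcal NS^{-\delta/6}$, and apply Proposition 6, (10) and (11). ∎

For a single noisy oscillator, the same factor $\pi/\sqrt3$ relates the Lyapunov exponent to the rate of phase slips [9].

## 4 Chaotic dynamics of wave packet spreading

### 4.1 An upper bound on the maximum Lyapunov exponent

**Lemma 8.** *Fix $z>0$ and $\eta>0$. Almost surely there is a constant $C$ such that, for all integers $n\ge0$ and all $s\ge\max(n,2)$,*

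$$
\ln\|M(s)M(n)^{-1}\|\le C\big[(s-n)s^{\gamma+\eta}+\ln s\big].
$$

*Proof.* Let $e$ run through a real orthonormal basis of $\ell^2$. Write the rotated deviation vector that equals $e$ at time $n$ as $U(s,n)e+w^e$. Set

$$
j^e_x=\operatorname{Re}(\bar\varphi_xw^e_x),\qquad X=\sum_e\|w^e\|^2,\qquad Y=\sum_e\|j^e\|^2,\qquad I_*=\max_xI_x.
$$

The sums are finite by (6) and vanish at $s=n$. Moreover, $\|M(s)M(n)^{-1}\|\le1+\sqrt X$.

The noise preserves $\|w^e\|$, and $\sum_{e,x}[\operatorname{Re}\bar\varphi_x(U(s,n)e)_x]^2\le1$. Hence

$$
X'\le4zb\sqrt{I_*X}\,(\sqrt Y+1).
$$

The nonlinear term moves $w^e_x$ along $i\varphi_x$, so it does not change $j^e_x$. Polarizing (7) gives

$$
\mathrm dj^e_x=(\Delta j^e)_x\,\mathrm ds+\sum_{y\sim x}\operatorname{Im}\big[(\bar\varphi_xw^e_y+\bar w^e_x\varphi_y)\,\mathrm dW_{xy}\big].
$$

As $\Delta\le0$, the drift of $Y$ is at most $4dI_*X$.

Let $q(s)=(1+s)^{\gamma+d/2}$ and $\Phi=X+q(Y+1)$. The drift of $\Phi$ is at most $a\Phi$, where

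$$
a=3zb\sqrt{I_*/q}+4dqI_*+q'/q.
$$

By Lemma 2, almost surely $a\le s^{\gamma+o(1)}$. The process $\Phi\exp(-\int_n^sa)$ is a nonnegative supermartingale. It ever exceeds $(n+1)^2q(n)$ with probability at most $(n+1)^{-2}$. Borel–Cantelli completes the proof. ∎

### 4.2 The number of unstable directions

On an infinite lattice, the sum in Proposition 7 could be shared among very many small exponents. The next lemma rules this out.

**Lemma 9.** *Typically, at time $S$,*

$$
\sum_{k>|2Q|}\tanh^2r_k\le\frac1{16},\qquad \|\mathbf 1_{(2Q)^c}v_1\|\le\frac14+\frac1{\cosh r_1},
$$

*where $v_1$ is a unit vector with $\Gamma v_1=r_1v_1$.*

*Proof.* By Lemma 3, the function $f_u(z)=1-\operatorname{Re}(A(z)^{-1})_{uu}$ is bounded, nonnegative and harmonic in the upper half-plane. Also $f_u(iy)=y(ZZ^*)_{uu}+O(y^2)$. Divide Poisson's formula at $iy$ by $y$ and let $y\downarrow0$. This gives

$$
\frac1\pi\int_{\mathbb R}\frac{f_u(z)}{z^2}\,\mathrm dz=(ZZ^*)_{uu}=\int_0^Sb\sum_xI_x|U_{xu}|^2\,\mathrm ds.
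$$

Sum this identity over $u\notin2Q$. Use $I_x\le1$ for $x\in Q$, and $\sum_u|U_{xu}|^2\le1$ for $x\notin Q$. By (4), the expectation of the sum is negligible. Hence $f:=\sum_{u\notin2Q}f_u(z)\le1/32$ typically.

The positive operator $1-(A^{-1})^*A^{-1}$ has eigenvalues $\tanh^2r_k$, and its diagonal entries are at most $2f_u$. By Ky Fan's principle, its eigenvalues beyond the first $|2Q|$ sum to at most $2f$. This is the first bound.

Since $A^{-1}$ is a contraction, $\|(1-A^{-1})\delta_u\|^2\le2f_u$. Therefore $\|\mathbf 1_{(2Q)^c}(1-A^{-1})^*\|\le\sqrt{2f}$. The second bound follows because $\|(A^{-1})^*v_1\|=1/\cosh r_1$. ∎

### 4.3 Proof of Theorem 1(b) and (c)

Choose an integer $m\ge2$, independent of $\epsilon$, such that the exceptional measures above are summable along $S_n=n^m$. Take countably many $\epsilon\to0$ and countably many intervals $\mathcal Z$ exhausting $(0,\infty)$.

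By Borel–Cantelli and Fubini, for almost every $z$ the conclusions of Proposition 7 and Lemma 9 hold almost surely at all large $S=S_n$. Since $z=\beta^{1-\kappa}$, this covers almost every $\beta$.

**The spectrum at the times $S_n$.** Lemma 8 gives $r_1\le S^{1+\gamma+o(1)}$. Lemma 9 gives $r_k\le1$ for $k>|2Q|$, and $\sum_{k>|2Q|}\ln\cosh r_k\le1$. Thus, for every $k$,

$$
NS^{1+\gamma}\lesssim kr_1+|2Q|\,r_k+1.
$$

If $k\le N^{1-\eta}$ and $\epsilon$ is small enough, the term $kr_1$ can be absorbed into the left side. Then $r_k\gtrsim S^{1+\gamma}$. Letting $\epsilon\to0$ gives $r_k=S^{1+\gamma+o(1)}$, uniformly in such $k$.

**The random deviation vector.** We have $\|Mw(0)\|\ge e^{r_1}|\operatorname{Re}\langle v_1,w(0)\rangle|$. Given the noise, the real part on the right is a centered Gaussian. By Lemma 9 its standard deviation is at least $cS^{-d}$. Its modulus is therefore below $S^{-d-1}$ with probability $O(1/S)$, which is summable along $S_n$. Hence $\ln\|Mw(0)\|=S^{1+\gamma+o(1)}$.

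**Intermediate times.** A symplectic operator and its inverse have the same norm. For $S_n\le s\le S_{n+1}$, each $r_k$ and $\ln\|Mw(0)\|$ therefore differs from its value at $S_n$ by at most

$$
\ln\|M(s)M(S_n)^{-1}\|\le s^{1+\gamma-1/m+o(1)},
$$

by Lemma 8. So the asymptotics above hold for all large $s$. In addition, $r_k\le s^{1+\gamma-1/m+o(1)}$ for $k\ge s^{(1+\eta)d/2}$.

Now divide by $t$, and use (9) and $P=s^{d/2+o(1)}$. The theorem follows from

$$
\frac{1+\gamma}{1+\kappa d/2}-1=-\frac{d(\kappa+2)}{3(2+\kappa d)}.\qquad∎
$$

### 4.4 The weak and strong chaos regimes

The table compares Theorem 1 with the fits of [1] for the deterministic lattice. No parameter is adjusted.

| Regime | $d$ | $\alpha_m$ | $\alpha_\Lambda$, Theorem 1 | $\alpha_\Lambda$, fitted in [1] |
|---|---|---|---|---|
| weak | 1 | $1/3$ | $-1/3$ | $-0.25$ |
| weak | 2 | $1/5$ | $-2/5$ | $-0.37$ |
| weak | 3 | $1/7$ | $-3/7$ | not studied |
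| strong | 1 | $1/2$ | $-1/3$ | $-0.30$ |
| strong | 2 | $1/3$ | $-4/9$ | $-0.46$ |
| strong | 3 | $1/4$ | $-1/2$ | not studied |

Three of the four fits lie within $0.04$ of the exact values. One-dimensional weak chaos differs by about $0.08$, and our analysis does not explain that difference.

For all $d$ and $\kappa$, the exponents obey $3\alpha_\Lambda+2\alpha_P=\alpha_m-1$. Equivalently,

$$
\Lambda^3P^2=\frac{m_2}{t}\;t^{o(1)}. \tag{16}
$$

This relation depends neither on the dimension nor on the regime.

The ratio of the spreading time $T_M=t/m_2$ to the Lyapunov time $T_L=1/\Lambda$ is

$$
\frac{T_M}{T_L}=t^{\frac{2d(\kappa-1)}{3(2+\kappa d)}+o(1)}.
$$

It diverges, as observed in [1]. Its exponent for $d=1,2$ is $1/3,\ 2/5$ under weak chaos and $1/6,\ 2/9$ under strong chaos. In model (1), the dimension independence of $\Lambda/m_2$ proposed in [1] is therefore approximate, and (16) is the exact relation.

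## 5 Summary and outlook

For the effective equation (1) we determined the decay exponent of the ftMLE in every dimension. Since $\alpha_\Lambda>-1$, a crossover to regular behavior never occurs. The instability is also extensive: the number of directions that grow at the leading order is $P^{1+o(1)}$.

The result has two limitations. First, the proof leaves out a null set of values of $\beta$. Second, equation (1) takes the white-noise description and its mean-density closure as given, and we have not derived them from the DDNLS equation. For the deterministic lattice, the three-dimensional exponents, relation (16) and the count of unstable directions are predictions for the time range in which that description applies.

## References

1. B. Many Manda, *Nonlinear dynamics and chaos in multidimensional disordered Hamiltonian systems*, PhD thesis, University of Cape Town, arXiv:2105.03685.
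2. S. Flach, D. O. Krimer and Ch. Skokos, Phys. Rev. Lett. 102, 024101 (2009); S. Flach, Chem. Phys. 375, 548 (2010).
3. E. Michaely and S. Fishman, Phys. Rev. E 85, 046218 (2012).
4. Ch. Skokos, I. Gkolias and S. Flach, Phys. Rev. Lett. 111, 064101 (2013).
5. B. Senyange, B. Many Manda and Ch. Skokos, Phys. Rev. E 98, 052229 (2018); B. Many Manda, B. Senyange and Ch. Skokos, Phys. Rev. E 101, 032206 (2020).
6. W. De Roeck, L. Giacomin, A. Hannani and F. Huveneers, *Sub-power law decay of the wave packet maximum in disordered anharmonic chains*, arXiv:2502.02344.
7. M. A. Pinsky and V. Wihstutz, Stochastics 25, 43 (1988).
8. P. H. Baxendale and L. Goukasian, Ann. Probab. 30, 101 (2002).
9. K.-D. Nguyen Thu Lam and J. Kurchan, *Stochastic perturbation of integrable systems: a window to weakly chaotic systems*, arXiv:1305.4503.
10. T. Goldfriend, *Effective stochastic model for chaos in the Fermi–Pasta–Ulam–Tsingou chain*, arXiv:2107.12489.
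11. D. J. Thouless, J. Phys. C 5, 77 (1972).
12. C. Giardinà, J. Kurchan, F. Redig and K. Vafayi, J. Stat. Phys. 135, 25 (2009).
13. E. A. Carlen, S. Kusuoka and D. W. Stroock, Ann. Inst. H. Poincaré Probab. Statist. 23, 245 (1987).
14. B. Simon, *Trace Ideals and Their Applications*, 2nd ed., AMS (2005).
15. C. A. McCarthy, Israel J. Math. 5, 249 (1967).
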